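\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ind}[4]{#2\downarrow_{#1}^{#4}#3}

\title[Cofibrant generation and stable independence]{Cofibrant generation and stable independence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

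\begin{abstract}
We give a short proof of the theorem of Lieberman, Rosick\'y and Vasey that a suitable cellular category has a stable independence notion exactly when it is cofibrantly generated. Apart from textbook facts on accessible categories, the proof uses only the ordinary small object argument, applied in a category of diagrams. It needs no good colimits, no elimination of retracts, no filtrations and no general canonicity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's nonforking relation \cite{shelah} does for a stable theory what linear independence does for vector spaces. It is determined by a few formal properties, as Harnik and Harrington showed for first-order theories \cite{hh}, and Boney, Grossberg, Kolesnikov and Vasey for abstract elementary classes \cite{bgkv}. Lieberman, Rosick\'y and Vasey \cite{lrv19} turned these properties into a definition that makes sense in any category. A \emph{stable independence notion} is a class of commutative squares that behave like pushouts, subject to a smallness condition: they must be the morphisms of an accessible category.

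Homotopy theory has its own smallness condition, which asks that a class of cofibrations be generated by a set. In the language of Makkai and Rosick\'y \cite{mr}, it singles out the \emph{combinatorial} categories among the \emph{cellular} ones. The main theorem of \cite{lrv23}, restated here as Theorem~\ref{main}, says that the two conditions agree for accessible, retract-closed, coherent and $\aleph_0$-continuous cellular categories.

The proof in \cite{lrv23} rests on three substantial results. The first is a canonicity theorem for stable independence, which takes up the appendix of that paper. The second is the existence of filtrations in accessible categories \cite{lrv20}, used in an induction on the size of a morphism. The third is the elimination of retracts \cite[B.1]{mrv}, from the theory of good colimits. Cox, Kamsma and Rosick\'y \cite{ckr} recently found a gap in that proof, and closed it by means of the fat small object argument of \cite{mrv}.

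The proof given here uses none of these results. Its main new step, Lemma~\ref{key}, leads from cofibrant generation to independence. We write a cofibration as a directed colimit of small morphisms and factor the \emph{whole diagram} by the small object argument. One lifting problem in the diagram category then produces the required independent squares, and no cell complex is ever examined. The factorization is the familiar one behind projective model structures \cite[11.6.1]{hirschhorn}, and closing off under a section goes back to Kaplansky \cite{kaplansky}. The closest earlier statement is the theorem of \cite{ckr} that cellularly generated classes are ``almost everywhere quasieffective'', which is formulated in terms of elementary submodels of the universe.

The other two steps adapt known arguments. To get from independence to cofibrant generation we attach one small cell at a time, as is done for effective unions in \cite[1.12]{beke} and \cite[2.4]{br}. This replaces the filtrations and the induction on size. To identify the independence notion we use an independent sequence, as in \cite{bgkv} and \cite[Appendix A]{lrv23}. Since pushouts are available and only this case of canonicity is needed, the argument becomes a few lines. After the proof we note that the hypothesis of retract-closure is redundant (Proposition~\ref{retracts}).

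Our terminology is that of \cite{ar} and \cite{lrv23}. The only results we use without proof are Facts~\ref{acc} and~\ref{soa}.

\section{Cellular categories}

A pair $(\ck,\cm)$ is a \emph{cellular category} when $\ck$ has small colimits and $\cm$ is a class of morphisms that includes the isomorphisms and is stable under arbitrary pushouts and transfinite composition. We write $\ck_\cm$ for the subcategory with all objects and with morphisms $\cm$. Commutative squares are viewed as morphisms of the arrow category $\ck^2$.

\begin{defin}
A cellular category $(\ck,\cm)$ is
\begin{enumerate}
\item \emph{retract-closed} if retracts in $\ck^2$ of members of $\cm$ are in $\cm$;
\item \emph{coherent} if $g\in\cm$ and $gf\in\cm$ imply $f\in\cm$;
\item \emph{$\lambda$-continuous} if, for every $\lambda$-directed diagram in $\ck_\cm$, the colimit cocone in $\ck$ lies in $\ck_\cm$ and is a colimit there;
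\item \emph{accessible} if, for some regular $\lambda$, it is $\lambda$-continuous and $\ck$ and $\ck_\cm$ are $\lambda$-accessible. In this case $\ck$ is locally presentable.
\end{enumerate}
\end{defin}

Throughout this section, $(\ck,\cm)$ is coherent and $\aleph_0$-continuous, and $\ck$ is locally presentable. ``Continuity'' always means $\aleph_0$-continuity. It implies that directed colimits in $(\ck_\cm)^2$ are computed as in $\ck^2$. We write $\cm_\lambda$ for the members of $\cm$ that are $\lambda$-presentable in $\ck^2$.

\begin{fact}[\cite{ar}]\label{acc}\
\begin{enumerate}
\item (Chapter 1.) Let $\ck$ be locally $\lambda$-presentable; this then holds for all larger regular cardinals, and for $\ck^J$ with $J$ small. The $\lambda$-presentable objects form an essentially small dense subcategory, closed under colimits of size $<\lambda$. An object of $\ck^2$ is $\lambda$-presentable if and only if its domain and codomain are.
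\item (2.39.) If $\ca$ is accessible, so is $\ca^2$.
\item\label{unif} (2.19.) Let $F:\ca\to\cb$ be a functor between accessible categories that preserves $\mu$-directed colimits for some $\mu$. There are arbitrarily large regular $\lambda$ such that $\ca$ and $\cb$ are $\lambda$-accessible and $F$ preserves $\lambda$-directed colimits and $\lambda$-presentable objects.
\end{enumerate}
\end{fact}

\begin{defin}[\cite{lrv19}, \cite{lrv23}]
An \emph{amalgam} of a span $B\leftarrow A\to C$ in $\ck_\cm$ is a commutative square
$$
\xymatrix{
B \ar[r] & D\\
A \ar[u] \ar[r] & C \ar[u]
}
$$
in $\ck_\cm$. We regard it as a morphism from $A\to B$ to $C\to D$. \emph{Equivalence} of amalgams of a span is the equivalence relation generated by composing with morphisms $D\to D'$ of $\cm$. An \emph{independence notion} $\downarrow$ in $\ck_\cm$ is a class of amalgams closed under equivalence. Its members are called \emph{independent}, and we write $\ind{A}{B}{C}{D}$. It is \emph{weakly stable} if it satisfies:
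\begin{itemize}
\item \emph{symmetry}: $\ind{A}{B}{C}{D}$ implies $\ind{A}{C}{B}{D}$;
\item \emph{existence} and \emph{uniqueness}: each span has an independent amalgam, and any two are equivalent;
\item \emph{transitivity}: $\ind{A}{B}{C}{D}$ and $\ind{C}{D}{E}{F}$ imply $\ind{A}{B}{E}{F}$.
\end{itemize}
Identity squares are then independent, by existence. So the independent squares are the morphisms of a subcategory $\ck_\downarrow$ of $\ck^2$ whose class of objects is $\cm$. We call $\downarrow$ \emph{stable} if, in addition, $\ck_\downarrow$ is accessible.

The \emph{corner map} of any commutative square as above in $\ck$ is the induced morphism $C\sqcup_AB\to D$. The square is \emph{cellular} if its four sides and its corner map are in $\cm$.
\end{defin}

The three lemmas of this section are routine, and are essentially \cite[2.7, 2.11]{lrv23} and \cite[3.20, 3.21, 3.26]{lrv19}. We include their proofs.

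\begin{lem}\label{squares}
Cellular squares form a weakly stable independence notion in $\ck_\cm$. The resulting category $\ce$ has directed colimits, computed as in $\ck^2$.
\end{lem}
\begin{proof}
Closure under equivalence follows from coherence and closure of $\cm$ under composition. Symmetry is clear. The pushout of a span in $\ck_\cm$ is cellular, and every cellular amalgam is equivalent to it via its corner map. This gives existence and uniqueness. For transitivity, the corner map of the composite square is $E\sqcup_AB\to E\sqcup_CD\to F$, a pushout of the first corner map followed by the second.

By coherence and continuity, a morphism out of a directed colimit in $\ck$ is in $\cm$ whenever its restrictions to all terms of the diagram are. Now let $f:A\to B$ be the colimit in $\ck^2$ of a directed diagram $(f_j:A_j\to B_j)$ in $\ce$. It is also the colimit in $(\ck_\cm)^2$. The corner map of $f_j\to f$ is the morphism
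$$\colim_{k\ge j}\,(A_k\sqcup_{A_j}B_j)\to B,$$
whose restrictions $A_k\sqcup_{A_j}B_j\to B_k\to B$ are in $\cm$. Given a cocone in $\ce$ with vertex $g:C\to D$, the corner map of the induced square $f\to g$ is
$$\colim_j\,(C\sqcup_{A_j}B_j)\to D,$$
whose restrictions are the corner maps of $f_j\to g$. So $f_j\to f$ and $f\to g$ are cellular.
\end{proof}

\begin{lem}\label{cancel}
Let $\downarrow$ be a weakly stable independence notion in $\ck_\cm$.
\begin{enumerate}
\item (Monotonicity.) If $\ind{A}{B}{C'}{D}$ and $A\to C'$ factors as $A\to C\to C'$ in $\ck_\cm$, then $\ind{A}{B}{C}{D}$.
\item (Cancellation.) Let $x\to y\to z$ be morphisms of $\ck^2$ with independent composite. If $y\to z$ is a square in $\ck_\cm$, then $x\to y$ is independent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose amalgams $\ind{A}{B}{C}{D_1}$ and $\ind{C}{D_1}{C'}{D_2}$. By transitivity and uniqueness, $D_2$ and $D$ are equivalent as amalgams of $B\leftarrow A\to C'$, hence also as amalgams of $B\leftarrow A\to C$. As an amalgam of the latter span, $D_2$ is equivalent to $D_1$.

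(2) By coherence, $x\to y$ is a square in $\ck_\cm$. Apply (1) and closure under equivalence.
\end{proof}

\begin{lem}[Local character]\label{local}
Let $\downarrow$ be a stable independence notion in $\ck_\cm$. There are arbitrarily large regular $\lambda$ with the following property. Every morphism $u\to f$ of $\ck^2$ with $u$ $\lambda$-presentable and $f\in\cm$ factors as $u\to x\to f$, where $x\in\cm_\lambda$ and $x\to f$ is independent.
\end{lem}
\begin{proof}
By Fact~\ref{acc}(\ref{unif}), it is enough to show that the inclusion $\ck_\downarrow\to\ck^2$ preserves the directed colimits that exist. Let $f$ and $f'$ be colimits of a directed diagram $(f_j)$ in $\ck_\downarrow$ and in $\ck^2$, respectively. By continuity, the comparison $t:f'\to f$ is a square in $\ck_\cm$. By cancellation the squares $f_j\to f'$ are independent, so they induce an independent $r:f\to f'$, and $rt=\id$. By cancellation again $t$ is independent, so $tr=\id$ by the universal property of $f$.
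\end{proof}

\section{Combinatorial categories}

For a set $\cx$ of morphisms, $\cell(\cx)$ denotes the class of transfinite composites of pushouts of members of $\cx$, and $\cof(\cx)$ the class of their retracts. A cellular category $(\ck,\cm)$ with $\ck$ locally presentable is \emph{combinatorial} if $\cm=\cof(\cx)$ for some set $\cx$. We write $\cx^\square$ for the class of morphisms with the right lifting property against $\cx$.

\begin{fact}[Small object argument, {\cite[1.3]{beke}}]\label{soa}
Let $\cx$ be a set of morphisms in a locally presentable category. Every morphism factors as $pc$ with $c\in\cell(\cx)$ and $p\in\cx^\square$. A morphism is in $\cof(\cx)$ if and only if it has the left lifting property against $\cx^\square$.
\end{fact}

The next lemma needs neither coherence nor continuity. For a diagram $(f_j:A_j\to B_j)_{j\in J}$ in $\ck^2$ and a directed subset $S\subseteq J$, let $f_S:A_S\to B_S$ be the colimit over $S$.

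\begin{lem}\label{key}
Let $\ck$ be locally $\lambda$-presentable and let $\cx$ be a set of $\lambda$-presentable objects of $\ck^2$. Let $f:A\to B$ in $\cof(\cx)$ be the colimit of a diagram $(f_j)_{j\in J}$ of $\lambda$-presentable objects of $\ck^2$, indexed by a $\lambda$-directed poset. Then there is a function $j\mapsto j'$ on $J$ such that, for every directed $S\subseteq J$ closed under it, the corner map of $f_S\to f$ is in $\cof(\cx)$.
\end{lem}
\begin{proof}
Evaluation at $j$ has a left adjoint $F_j:\ck\to\ck^J$. By adjunction, a morphism of $\ck^J$ has the right lifting property against $\{F_jx: j\in J,\ x\in\cx\}$ exactly when it is pointwise in $\cx^\square$. So Fact~\ref{soa}, applied in $\ck^J$, factors the diagram as
$$A_\bullet\xrightarrow{\ c_\bullet\ }E_\bullet\xrightarrow{\ p_\bullet\ }B_\bullet,$$
where $p_\bullet$ is pointwise in $\cx^\square$ and $c_\bullet$ lifts against all morphisms that are pointwise in $\cx^\square$. Taking colimits gives $f=pc$ with $p:E\to B$. Write $a_j,e_j,b_j$ for the colimit maps into $A,E,B$, and $b_{jk}:B_j\to B_k$ for the diagram maps.

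Any square from a member of $\cx$ to $p$ factors through some $p_j$, so $p\in\cx^\square$. Hence there is $s:B\to E$ with $sf=c$ and $ps=\id_B$. Since $B_j$ is $\lambda$-presentable, there are $j'\ge j$ and $s_j:B_j\to E_{j'}$ with
\begin{equation}\label{section}
e_{j'}s_j=sb_j,\qquad p_{j'}s_j=b_{jj'}.
\end{equation}
(First arrange the first equation. The two sides of the second then agree in $B$, so it holds after increasing $j'$.) This defines the function.

Let $S$ be directed and closed under $j\mapsto j'$, and let $T$ be its downward closure in $J$, so that $f_T=f_S$. A lifting problem for the corner map $A\sqcup_{A_T}B_T\to B$ against $q:U\to V$ in $\cx^\square$ consists of $u:A\to U$, $v:B\to V$ and a cocone $(w_j:B_j\to U)_{j\in T}$ with
$$qu=vf,\qquad ua_j=w_jf_j,\qquad qw_j=vb_j\qquad(j\in T).$$
We need $h:B\to U$ with $hf=u$, $qh=v$, and $hb_j=w_j$ for $j\in S$.

Put
$$
(V_j,\,q_j,\,v_j)=
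\begin{cases}
(U,\ \id_U,\ w_j) & \text{if } j\in T,\\
(V,\ q,\ vb_j) & \text{if } j\notin T.
\end{cases}
$$
As $T$ is downward closed, the $V_j$ form a diagram whose maps are identities or $q$. The equations above give a commutative square in $\ck^J$, with $\Delta U$ the constant diagram:
$$
\xymatrix@C=4pc{
A_\bullet \ar[r]^{(ua_j)} \ar[d]_{c_\bullet} & \Delta U \ar[d]^{(q_j)}\\
E_\bullet \ar[r]_{(v_jp_j)} \ar@{.>}[ur] & V_\bullet
}
$$
Every $q_j$ is in $\cx^\square$, so a diagonal exists. It amounts to a morphism $d:E\to U$ with $dc=u$, $qd=vp$, and $de_j=w_jp_j$ for $j\in T$. Let $h=ds$. Then $hf=dc=u$ and $qh=vps=v$. For $j\in S$ we have $j'\in S$, so \eqref{section} gives
\[
hb_j=de_{j'}s_j=w_{j'}p_{j'}s_j=w_{j'}b_{jj'}=w_j.\qedhere
\]
\end{proof}

\begin{thm}[{Main theorem, \cite[3.1]{lrv23}}]\label{main}
For an accessible, retract-closed, coherent and $\aleph_0$-continuous cellular category $(\ck,\cm)$, the following conditions are equivalent.
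\begin{enumerate}
\item There is a stable independence notion in $\ck_\cm$.
\item The cellular squares are a stable independence notion in $\ck_\cm$.
\item $(\ck,\cm)$ is combinatorial.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1). Each cardinal $\lambda$ below is taken large enough that $\ck$ is locally $\lambda$-presentable.

\smallskip
(1) implies (2): Let $\downarrow$ be stable. Both $\downarrow$ and the cellular squares have uniqueness and are closed under equivalence. So they coincide once every span $B\leftarrow A\to C$ in $\ck_\cm$ has an amalgam that is both independent and cellular. Take $\lambda$ as in Lemma~\ref{local} with $A$ and $C$ $\lambda$-presentable.

Build a chain $(N_i)_{i\le\lambda}$ in $\ck_\cm$ with $N_0=A$, choosing amalgams $\ind{A}{B}{N_i}{N_{i+1}}$ at successors and taking colimits at limits. Put $N=N_\lambda$ and $D=N\sqcup_AC$. By Lemma~\ref{local}, the pushout square factors as
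$$
\xymatrix{
C \ar[r] & Y \ar[r] & D\\
A \ar[u] \ar[r] & X \ar[u] \ar[r] & N \ar[u]
}
$$
with $X$ $\lambda$-presentable and the right square independent. Since $A$ and $X$ are $\lambda$-presentable, $X\to N$ factors through some $N_i$, $i<\lambda$, compatibly with the maps from $A$. By coherence, $A\to X$, $C\to Y$ and $X\to N_i$ are in $\cm$.

Map $B$ to $N$ through the copy $B\to N_{i+1}$ chosen at step $i$. Then $\ind{A}{B}{N_i}{N}$, so $\ind{A}{B}{X}{N}$ by monotonicity. Also $\ind{X}{N}{Y}{D}$ by symmetry. Transitivity gives $\ind{A}{B}{Y}{D}$, and monotonicity gives $\ind{A}{B}{C}{D}$. This amalgam is also cellular, because its corner map $B\sqcup_AC\to N\sqcup_AC$ is a pushout of $B\to N$.

\smallskip
(2) implies (3): Take $\lambda$ as in Lemma~\ref{local}. The class $\cm_\lambda$ is essentially small and $\cof(\cm_\lambda)\subseteq\cm$, so it suffices to show that each $f:A\to B$ in $\cm$ is in $\cell(\cm_\lambda)$. We build a chain $A=A_0\to A_1\to\cdots$ whose links are pushouts of members of $\cm_\lambda$, and a cocone $f_i:A_i\to B$ in $\cm$ with $f_0=f$.

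At limits we take colimits, and $f_i\in\cm$ by continuity. At a successor step we can \emph{treat} any one square $u\to f_i$ with $u$ $\lambda$-presentable, as follows. Factor it through a cellular square $x\to f_i$ with $x:X\to Y$ in $\cm_\lambda$, and let $f_{i+1}:A_i\sqcup_XY\to B$ be the corner map, which is in $\cm$. For every $k>i$, the square $u\to f_i\to f_k$ then has a diagonal, passing through $Y$.

Proceed in $\lambda$ rounds. Up to isomorphism, there is only a set of squares $u\to f_i$ with $u$ $\lambda$-presentable. A round that starts at stage $i$ treats all of them in turn, each composed with the map from $f_i$ to the current stage. Let $g$ be the colimit of all the $f_i$. A square $u\to g$ with $u$ $\lambda$-presentable factors through the start of some round, so it has a diagonal. Taking $u$ to be $0\to G$ and $G\sqcup G\to G$ shows that $\ck(G,g)$ is bijective for every $\lambda$-presentable $G$. By density $g$ is an isomorphism, so $f\in\cell(\cm_\lambda)$.

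\smallskip
(3) implies (2): Let $\cm=\cof(\cx)$. By Lemma~\ref{squares}, it remains to prove that $\ce$ is accessible. Apply Fact~\ref{acc}(\ref{unif}) to $(\ck_\cm)^2\to\ck^2$, choosing $\lambda$ uncountable and so large that $\cx\subseteq\cm_\lambda$. Members of $\cm_\lambda$ are $\lambda$-presentable in $\ce$: directed colimits in $\ce$ are computed in $\ck^2$, and the factorizations found there lie in $\ce$ by cancellation. So it suffices to write each $f\in\cm$ as a $\lambda$-directed colimit in $\ce$ of members of $\cm_\lambda$.

By the choice of $\lambda$, $f$ is the colimit of a $\lambda$-directed diagram $(f_j)_{j\in J}$ in $(\ck_\cm)^2$ with $f_j\in\cm_\lambda$. Take $j\mapsto j'$ from Lemma~\ref{key}, and let $\cs$ be the poset of directed subsets of $J$ of size $<\lambda$ that are closed under it. Closing off in $\omega$ steps shows that every subset of $J$ of size $<\lambda$ is contained in a member of $\cs$. Hence $\cs$ is $\lambda$-directed and $f=\colim_{S\in\cs}f_S$ in $\ck^2$. Each $f_S$ is $\lambda$-presentable, and $f_S\to f$ is a square in $\ck_\cm$ by continuity. This square is cellular by Lemma~\ref{key}, and so are the diagram maps $f_S\to f_{S'}$ by cancellation. By Lemma~\ref{squares}, $f$ is the colimit of this diagram in $\ce$.
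\end{proof}

We close with an observation that plays no part in the proof above. It shows that ``retract-closed'' can be deleted from Theorem~\ref{main}. We saw that (2) gives $\cm=\cell(\cm_\lambda)$, so (3) can then be replaced by the condition that $\cm=\cell(\cx)$ for some set $\cx$. A version of the theorem with this condition is proved in \cite{ckr} for classes of monomorphisms.

\begin{prop}\label{retracts}
In an accessible coherent cellular category, $gf\in\cm$ implies $f\in\cm$. Consequently, it is retract-closed.
\end{prop}
\begin{proof}
We first show, by an Eilenberg swindle, that every split monomorphism $X\to Y$ is in $\cm$. Write $+$ and $\alpha\cdot Y$ for coproducts and copowers in $X/\ck$. Apply Fact~\ref{acc}(\ref{unif}) to $\ck_\cm\to\ck$, with $\lambda$ so large that $X$ is $\lambda$-presentable. Then $X\to\lambda\cdot Y$ factors through some $m:Z\to\lambda\cdot Y$ in $\cm$ with $Z$ $\lambda$-presentable. In turn, $m$ factors under $X$ through $\alpha\cdot Y$ for some $\alpha<\lambda$. The retraction $Y\to X$ induces $\alpha\cdot Y\to X$. Pushing $m$ out along $Z\to\alpha\cdot Y\to X$ gives $X\to Q$ in $\cm$, where
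$$Q=(X\sqcup_Z\alpha\cdot Y)+(\lambda\setminus\alpha)\cdot Y\cong Q+Y.$$
Thus $X\to Y\to Q+Y$ is in $\cm$. So is $Y\to Q+Y$, being a pushout of $X\to Q$. By coherence, $X\to Y$ is in $\cm$.

Now let $f:A\to B$ and $g:B\to C$ with $gf\in\cm$, and put $P=B\sqcup_AC$. The map $B\to P$ is a pushout of $gf$, and $C\to P$ is split by $(g,\id_C)$. So both are in $\cm$, hence so is $A\to P$, and coherence gives $f\in\cm$.

Finally, let $h$ be a retract of $k\in\cm$. The pushout of $k$ along the retraction between the domains is in $\cm$ and has the form $gh$. Hence $h\in\cm$.
\end{proof}

\end{document}
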